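\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath,amsthm,url}

\title{Proposition Algebra with Periodic Side Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\tr}{\ensuremath{T}}
\newcommand{\fa}{\ensuremath{F}}
\newcommand{\lef}{\triangleleft}
\newcommand{\rig}{\triangleright}
\newcommand{\leftand}{\mathbin{{}_{\circ}\!\wedge}}
\newcommand{\leftor}{\mathbin{{}^{\circ}\!\vee}}
\newcommand{\fr}{\ensuremath{\mathit{fr}}}
\newcommand{\rp}{\ensuremath{\mathit{rp}}}
\newcommand{\con}{\ensuremath{\mathit{cr}}}
\newcommand{\wm}{\ensuremath{\mathit{wm}}}
\newcommand{\mem}{\ensuremath{\mathit{mem}}}
\newcommand{\st}{\ensuremath{\mathit{st}}}
\newcommand{\baf}{\ensuremath{\mathit{bf}}}
\newcommand{\CP}{\ensuremath{\mathrm{CP}}}
\newcommand{\trVal}{\ensuremath{T_{\mathit{Val}}}}
\newcommand{\faVal}{\ensuremath{F_{\mathit{Val}}}}
\newcommand{\Bin}{\ensuremath{T_C^{1,2}}}
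\newcommand{\TND}{\ensuremath{T_{\mathit{TND}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
In proposition algebra the evaluation of an atom can influence the replies
to later evaluations. Bergstra and Ponse proved that, given three atoms,
the ternary conditional cannot be defined from binary connectives modulo
free, repetition-proof or contractive valuation congruence, and they asked
what happens modulo weakly memorizing valuation congruence.
We decide this definability problem for every class of valuation algebras
and every set of atoms. Binary connectives define the conditional exactly
when side effects are periodic: for some $n\geq 1$, evaluating any statement
$n+1$ times has the same effect as evaluating it once. Negation and
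sequential disjunction suffice exactly when the reply is the same as well.
In the absence of periodicity, connectives of any arity define the
conditional only if one of them already is the conditional, up to
substitution of constants and literals.

For weakly memorizing valuations the answer is negative as soon as there
are two atoms. With three atoms there is even a single closed statement that
binary connectives cannot express. Both numbers of atoms are optimal.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A propositional statement that is evaluated sequentially does two things: it
produces a truth value, and it may change the environment in which later
statements are evaluated. Proposition algebra, introduced by Bergstra and
Ponse in~\cite{BP08,BP11}, is an equational account of such statements. Its
only primitive connective is Hoare's conditional $x\lef y\rig z$
(\emph{if $y$ then $x$ else $z$}, see~\cite{Hoa85}). Environments are
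modelled by valuation algebras, and each class $K$ of valuation algebras
determines a congruence $=_K$. Six classes are singled out in~\cite{BP08}.
In order of increasing identification these consist of the free,
repetition-proof, contractive, weakly memorizing, memorizing and static
valuations.

A central finding of~\cite{BP08} is that a ternary connective cannot be
avoided. If there are at least three atoms, then no composition of unary and
binary connectives defines the conditional modulo the first three of these
congruences. Modulo the last two, negation and sequential conjunction
define it. The weakly memorizing case is left as an open question, and we
have not found an answer in the later literature. The witness used for the
first three congruences is the statement $a\lef b\rig c$, and this statement
\emph{is} expressible modulo weakly memorizing valuation congruence.

We solve the problem for all classes $K$ at once, with no assumption on the
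number of atoms. The conditional is definable from binary connectives modulo
$=_K$ if and only if repeated evaluation has a \emph{periodic} side effect
(Theorem~\ref{thm:main}). A second, equally simple law characterizes the
classes in which the classical sequential connectives suffice. Neither
condition forces the valuations to be memorizing. If periodicity fails, then
not just some ternary connective is needed, but the conditional itself
(Theorem~\ref{thm:post}).

It follows that the open question has a negative answer for two or more
atoms. This concerns definitions by a single term with variables, and still
leaves room for a translation that treats each closed statement separately.
We exclude that as well, by constructing a closed statement over three atoms
that is not weakly memorizing congruent to any statement built with binary
connectives (Theorem~\ref{thm:closed}).

Section~\ref{sec:prelim} recalls what we need of proposition algebra.
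Periodicity is introduced in Section~\ref{sec:per}, where the main theorem
is stated; its proof occupies Sections~\ref{sec:aper}--\ref{sec:tnd}.
Section~\ref{sec:wm} deals with weakly memorizing valuations, and
Section~\ref{sec:conc} contains conclusions and a discussion of related
work. The longest proof is given in Appendix~\ref{app:A}.

\section{Proposition algebra and valuation algebras}
\label{sec:prelim}
In this section we fix our notation, which mostly follows~\cite{BP08}.
Let $A$ be a non-empty countable set of atoms and $X$ a countably infinite
set of variables. Terms are built from $\tr$, $\fa$, atoms and variables with
the conditional. Closed terms are called (propositional) \emph{statements}.
The axioms \CP\ are listed in Table~\ref{tab:CP}, together with the derived
connectives that we use. The connectives $\circ$ (``and then'') and $\oplus$
(left-sequential exclusive or) are associative, and $\circ$ binds strongest.

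\begin{table}[t]
\hrule
\begin{align*}
x\lef\tr\rig y&=x & \tr\lef x\rig\fa&=x\\
x\lef\fa\rig y&=y &
x\lef(y\lef z\rig u)\rig v&=(x\lef y\rig v)\lef z\rig(x\lef u\rig v)
\end{align*}
\hrule
\begin{align*}
\neg x&=\fa\lef x\rig\tr & x\leftand y&=y\lef x\rig\fa &
x\leftor y&=\tr\lef x\rig y\\
x\circ y&=y\lef x\rig y & x\oplus y&=\neg y\lef x\rig y
\end{align*}
\hrule
\caption{The axioms \CP\ and five derived connectives}
\label{tab:CP}
\end{table}

Each term $t$ is provably equal to its \emph{basic form} $\baf(t)$, a finite
binary tree with leaves $\tr$ and $\fa$. For an atom or variable $v$ we have
$\baf(v)=\tr\lef v\rig\fa$, and $\baf(p\lef q\rig r)$ arises from $\baf(q)$
by replacing the leaves $\tr$ by $\baf(p)$ and the leaves $\fa$ by $\baf(r)$.
The \emph{negation} of a tree is obtained by negating all its leaves.

A \emph{valuation algebra} is a set of valuations with, for each $a\in A$, a
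reply function $y_a$ into $\{\tr,\fa\}$ and a derivative $\partial_a$ that
maps valuations to valuations. It contains valuations $\trVal$ and $\faVal$
that are fixed by all derivatives and always reply $\tr$ and $\fa$,
respectively. For a statement $P$ and a valuation $H$ we write $P/H$ for the
\emph{reply} and $H\cdot P$ for the valuation that results, the
\emph{effect}. The constants reply their own value and leave $H$ unchanged,
$a/H=y_a(H)$ and $H\cdot a=\partial_a(H)$. The statement $P\lef Q\rig R$
evaluates $Q$ at $H$, and then continues at $H\cdot Q$ with $P$ if $Q/H=\tr$
and with $R$ otherwise. Thus $H\cdot(P\circ Q)=H\cdot P\cdot Q$.

The class \fr\ consists of all valuation algebras. The classes
$\rp\supseteq\con\supseteq\wm$ are obtained by successively requiring, for
all $a,b\in A$ and all $H$,
\begin{align*}
(\rp)\quad& a/(H\cdot a)=a/H,\\
(\con)\quad& H\cdot a\cdot a=H\cdot a,\\
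(\wm)\quad& b/(H\cdot a)=a/H\ \Longrightarrow\
a/(H\cdot a\cdot b)=a/H\text{ and }H\cdot a\cdot b\cdot a=H\cdot a\cdot b.
\end{align*}
In the class \mem\ the conclusion of $(\wm)$ holds unconditionally, and in
the class \st\ no derivative changes any reply.

Let $K$ be \emph{any} class of valuation algebras. Then $=_K$ is the largest
congruence on statements under which related statements have the same reply
at all valuations of all algebras in $K$. For open terms, $t=_K t'$ means
that all closed instances are congruent. The axioms \CP\ are sound for $=_K$.

Identify two valuations from algebras in $K$ if they give the same reply to
every statement, and call the resulting objects the \emph{states} of $K$.
Because $Q/(H\cdot P)=(P\circ Q)/H$, both $P/s$ and $s\cdot P$ are well
defined for a state $s$.

\begin{lemma}
\label{lem:states}
$P=_K Q$ if and only if $P/s=Q/s$ and $s\cdot P=s\cdot Q$ for all states $s$
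of $K$.
\end{lemma}

\begin{proof}
The condition on the right defines a congruence that preserves replies, so it
implies $P=_KQ$. Conversely, if $P=_KQ$, then $P$ and $Q$ have the same
replies, and so have $P\circ R$ and $Q\circ R$ for each $R$. The latter says
that $s\cdot P=s\cdot Q$.
\end{proof}

A $k$-ary \emph{connective} is an atom-free term $f(x_1,\dots,x_k)$. We
write $\Bin(X)$ for the terms built from $\tr$, $\fa$ and variables by
applying unary and binary connectives, and $\Bin(A)$ for the statements built
in this way from $\tr$, $\fa$ and atoms. The set $\TND(X)$ consists of the
terms over $X$, $\tr$, $\neg$ and $\leftor$. Finally, $t\in_K M$ means that
$t=_Kt'$ for some $t'\in M$.

The constant $\fa$ and the connective $\leftand$ are definable in $\TND(X)$.
So are $\circ$ and each conditional of which one outer argument has the form
$q\circ\fa$, because the following identities hold in \CP:
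\begin{equation}
\label{eq:onesided}
\begin{aligned}
p\circ q&=(p\leftor\tr)\leftand q,\\
r\lef p\rig(q\circ\fa)&=(p\leftor(q\leftand\fa))\leftand r,\\
(q\circ\fa)\lef p\rig r&=(\neg p\leftor(q\leftand\fa))\leftand r.
\end{aligned}
\end{equation}

\section{Periodicity}
\label{sec:per}
In this section we state the main theorem and illustrate its two conditions.
Write $x^0=\tr$ and $x^{k+1}=x^k\circ x$. So $P^k$ evaluates $P$ exactly $k$
times, and for $k\geq1$ it returns the last reply.

\begin{definition}
A class $K$ is \textbf{periodic} if for some $n\geq1$, called a
\textbf{period},
\[x^{n+1}\circ\tr=_Kx\circ\tr.\]
It is \textbf{strictly periodic} if $x^{n+1}=_Kx$ for some $n\geq1$.
\end{definition}

By Lemma~\ref{lem:states}, $n$ is a period exactly if
$s\cdot P^{n+1}=s\cdot P$ for all states $s$ and all statements $P$. Strict
periodicity adds the requirement $P/(s\cdot P^n)=P/s$. Both properties are
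inherited by subclasses.

\begin{theorem}
\label{thm:main}
Let $K$ be any class of valuation algebras.
\begin{enumerate}
\item $(x\lef y\rig z)\in_K\Bin(X)$ if and only if $K$ is periodic. In that
case $\tr$, $\neg$, $\leftor$ and $\oplus$ suffice to define the conditional.
\item $(x\lef y\rig z)\in_K\TND(X)$ if and only if $K$ is strictly periodic.
\end{enumerate}
\end{theorem}

Part~1 follows from Theorem~\ref{thm:post} and Proposition~\ref{prop:def},
and part~2 is proved in Section~\ref{sec:tnd}. The classes \mem\ and \st\
satisfy $x\circ x=x$ (see~\cite{BP08}), so they are strictly periodic. Here
are two other examples, in which $a$ and $b$ are distinct atoms.

\begin{enumerate}
\item \emph{Periodic, but not strictly so.} Take the valuations $\trVal$,
$\faVal$ and $H$. At $H$, the atom $b$ replies $\tr$ and leads to $\trVal$,
while all other atoms reply $\fa$ and have no effect. This algebra is in \wm.
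Each statement either fixes $H$ or sends it to $\trVal$, so $1$ is a period.
The statement $P=a\leftor(b\circ\fa)$ has $P/H=\fa$ and $P^{n+1}/H=\tr$ for
all $n\geq1$. Hence binary connectives define the conditional here, although
replies can change, but $\tr$, $\neg$ and $\leftor$ do not.

\item \emph{Strictly periodic, with arbitrarily large least period.} Let
$n\geq2$ and take the valuations $\trVal$, $\faVal$, $G$ and $H_i$ for
$i\in\mathbb Z/n\mathbb Z$. At $G$ nothing has an effect, $a$ replies $\tr$,
and all other atoms reply $\fa$. At $H_i$ the atom $a$ replies $\tr$ and
leads to $H_{i+1}$. Any other atom replies $\tr$ and leads to $\trVal$ if
$i=0$, and replies $\fa$ and leads to $G$ if $i\neq0$. A statement either
evaluates only $a$'s, in the same way at all $H_i$, or leads from $H_i$ to a
fixed valuation that repeats all replies it has seen. Hence $x^{n+1}=x$
holds. The $H_i$ are distinct states, so the atom $a$ shows that no smaller
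period exists. This algebra is not contractive.
\end{enumerate}

\section{Expressiveness without periodicity}
\label{sec:aper}
In this section we show that if $K$ is not periodic, there is essentially one
way to define the conditional.

\begin{lemma}
\label{lem:rigid}
Suppose $K$ is not periodic, $t$ is atom-free and $t=_Kx\lef y\rig z$. Then
$\baf(t)$ and $\baf(x\lef y\rig z)$ are the same tree.
\end{lemma}

\begin{proof}
An assignment $\sigma:X\to\{\tr,\fa\}$ selects a branch in each of the two
trees. Fix $\sigma$ and a variable $v$. Let $v$ occur $k$ times on the branch
of $\baf(t)$ and $j\in\{0,1\}$ times on the branch of $\baf(x\lef y\rig z)$.
Substitute $P\circ\sigma(v)$ for $v$, and $\sigma(v')$ for each other
variable $v'$. Comparing effects gives $s\cdot P^k=s\cdot P^j$ for all $s$
and $P$. If $j=1$ and $k\geq2$, then $k-1$ is a period. If exactly one of $j$
and $k$ is zero, the other is a period. Therefore $k=j$.

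So the branch of $\baf(t)$ selected by $\sigma$ carries exactly $y$ and $x$,
once each, if $\sigma(y)=\tr$, and exactly $y$ and $z$, once each, if
$\sigma(y)=\fa$. The root lies on all branches and is thus labelled $y$. Its
children are then labelled $x$ and $z$, and their children are leaves. Since
$K$ is not periodic it has a state, and substituting constants for the
variables shows that the leaves have the required values.
\end{proof}

We need some terminology for a term $f(g_1,\dots,g_k)$ with $f$ a
connective. Its evaluation follows a branch of $\baf(f)$, and at a node
labelled $x_i$ it evaluates $g_i$. We call this a \emph{call} of $g_i$. What
happens after a call is prescribed by one of the two subtrees of that node,
and the choice between them depends only on the reply of the call.

\begin{theorem}
\label{thm:post}
Suppose $K$ is not periodic, and let $\Gamma$ be a set of connectives of
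arbitrary arities. The conditional is definable modulo $=_K$ from
$\Gamma\cup\{\tr,\fa,\neg\}$ if and only if
\[\CP\vdash f(l_1,\dots,l_k)=x\lef y\rig z\]
for some $f\in\Gamma$ and $l_1,\dots,l_k\in\{\tr,\fa,x,\neg x,y,\neg y,z,\neg
z\}$. In particular, $(x\lef y\rig z)\notin_K\Bin(X)$.
\end{theorem}

\begin{proof}
The condition is clearly sufficient. Conversely, by Lemma~\ref{lem:rigid} a
defining term has the basic form of $x\lef y\rig z$. Take a smallest subterm
whose basic form $U$ is this tree or its negation. It has the form
$f(g_1,\dots,g_k)$ with $f\in\Gamma$.

Consider a call of some $g_i$ whose basic form is not a constant. In $U$ it
starts at an inner node and ends at the nodes that correspond to the leaves
of $\baf(g_i)$. End nodes that correspond to the same reply carry the same
subtree of $U$, so there are at most two different subtrees at the end nodes.
If the call starts at the node $x$, it ends at two different leaves, and
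$g_i$ is provably $x$ or $\neg x$. The same holds for $z$. Suppose it starts
at the root. It cannot pass exactly one of the nodes $x$ and $z$, as this
would give three different subtrees. It cannot pass both, as $\baf(g_i)$
would then be $U$ or its negation. So it ends at these two nodes, and $g_i$
is provably $y$ or $\neg y$.

Arguments that are never called can be replaced by $\tr$. We thus obtain
$l_1,\dots,l_k$ for which $f(l_1,\dots,l_k)$ has basic form $U$. If $U$ is
the negated tree, substitute $\neg x$ for $x$ and $\neg z$ for $z$. Finally,
all three variables must occur among the $l_i$, so $k\geq3$.
\end{proof}

\section{Expressiveness with periodicity}
\label{sec:def}
In this section we define the conditional in an arbitrary periodic class.
The difficulty is that $y$ need not repeat its reply, and that any additional
evaluation may disturb the state. We therefore arrange that unwanted
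evaluations cancel. Write $x^{[k]}=x\oplus\dots\oplus x$ with $k$ occurrences
of $x$. This term evaluates $x$ exactly $k$ times and returns the parity of
the number of replies $\tr$.

\begin{lemma}
\label{lem:cancel}
Let $n$ be a period of $K$. At each state of the form $s\cdot P$, the
statement $P^{[2n]}$ replies $\fa$ and has no effect.
\end{lemma}

\begin{proof}
After $n$ evaluations of $P$ the state is $s\cdot P^{n+1}=s\cdot P$ again.
So the next $n$ evaluations give the same replies as the first $n$, and also
return to $s\cdot P$.
\end{proof}

\begin{proposition}
\label{prop:def}
Let $n$ be a period of $K$. Define
\begin{align*}
e&=(x\circ\fa)\lef y\rig z,\\
r&=y^{n-1}\circ\big((z\circ e^{n-1}\circ\fa)\lef y\rig y^{n-1}\big),\\
u&=\big((x\oplus e^{[2n-1]})\lef y\rig(r\circ\fa)\big)\oplus e,\\
d&=y\oplus y^n\oplus(y^{n-1}\circ\fa),\\
t&=\big(d\leftand(\bar u\oplus u^{[2n-1]})\big)\oplus u,
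\end{align*}
where $\bar u$ is $u$ with $x$ and $z$ interchanged. Then
$t=_Kx\lef y\rig z$, and $t$ can be written with $\tr$, $\neg$, $\leftor$ and
$\oplus$ only.
\end{proposition}

\begin{proof}
The last claim follows from~\eqref{eq:onesided}, because each displayed
conditional has an outer argument of the form $q\circ\fa$.

Let $x,y,z$ stand for arbitrary statements, and put $C=x\lef y\rig z$. Note
that $e$ always has the same effect as $C$. For a state $s$ write
$s'=s\cdot y^n$. Periodicity gives
\[s'\cdot y=s\cdot y\quad\text{and}\quad s'\cdot y^n=s'.\]
We first prove that for all $s$,
\begin{equation}
\label{eq:u}
s\cdot u=s\cdot C,\quad\text{and}\quad u/s=C/s\ \text{ if }\ y/s=y/s'.
\end{equation}
\begin{enumerate}
\item Suppose $y/s=\tr$. Then $u$ evaluates $y$ and $x$, which gives the
reply $C/s$ and the state $s\cdot C=s\cdot e$. After that it adds, modulo
two, the replies of $2n$ evaluations of $e$. By Lemma~\ref{lem:cancel} this
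changes neither the reply nor the state.

\item Suppose $y/s=\fa$ and $y/s'=\fa$. Then $r$ is evaluated at $s\cdot y$.
Its prefix $y^{n-1}$ leads to $s'$, its central $y$ replies $\fa$ and leads
to $s\cdot y$, and the final $y^{n-1}$ leads to $s'$ again. The left argument
of the outer $\oplus$ in $u$ replies $\fa$. Next $e$ is evaluated at $s'$,
which amounts to evaluating $z$ at $s\cdot y$. This gives the reply and the
effect of $C$ at $s$.

\item Suppose $y/s=\fa$ and $y/s'=\tr$. Now the central $y$ of $r$ replies
$\tr$ and leads to $s\cdot y$, after which $z$ leads to $s\cdot C=s\cdot e$.
There remain $n$ evaluations of $e$, so
$s\cdot u=s\cdot e^{n+1}=s\cdot C$.
\end{enumerate}
This proves~\eqref{eq:u}. As $s'\cdot y^n=s'$, the condition
in~\eqref{eq:u} holds at $s'$ for every $s$. So at $s'$ the statement $u$ has
the reply and the effect of $C$, and $\bar u$ has those of $z\lef y\rig x$.

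Now evaluate $t$ at $s$. The statement $d$ leads to $s\cdot y^{2n}=s'$, and
it replies $\tr$ exactly if $y/s\neq y/s'$. If it replies $\fa$, then $t$
continues as $u$ at $s'$. Since $y$ has the same reply and the same effect at
$s'$ as at $s$, this gives the reply and the effect of $C$ at $s$. If $d$
replies $\tr$, then $t$ continues as $\bar u\oplus u^{[2n]}$ at $s'$. Here
$y$ has the opposite reply and the same effect at $s'$ as at $s$, so $\bar u$
replies $C/s$ and leads to $s\cdot C$. By~\eqref{eq:u} this state equals
$s\cdot u$, and by Lemma~\ref{lem:cancel} the part $u^{[2n]}$ changes
nothing. Lemma~\ref{lem:states} now gives $t=_KC$.
\end{proof}

\section{Negation and disjunction only}
\label{sec:tnd}
In this section we prove part~2 of Theorem~\ref{thm:main}. We first observe
that in a strictly periodic class replies never change, even though repeated
evaluations may have an effect.

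\begin{lemma}
\label{lem:stable}
If $K$ is strictly periodic, then $P/(s\cdot P\cdot Q)=P/s$ for all states
$s$ and statements $P$ and $Q$.
\end{lemma}

\begin{proof}
Let $x^{n+1}=_Kx$. We first show that $R/(s\cdot R)=R/s$ for all $R$.
Otherwise, replacing $R$ by $\neg R$ if necessary, $R/s=\tr$ and
$R/(s\cdot R)=\fa$. Put $Y=R\leftor(R^{n-1}\circ\fa)$. At $s$, this statement
replies $\tr$ and leads to $s\cdot R$. At $s\cdot R$ it replies $\fa$ and
leads to $s\cdot R^{n+1}=s\cdot R$. So $Y^{n+1}/s\neq Y/s$, a contradiction.
The lemma follows by taking $R=(Q\circ\tr)\lef P\rig(Q\circ\fa)$, which has
the reply of $P$ and the effect of $P\circ Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Suppose $x^{n+1}=_Kx$ with $n\geq1$, and put
\[t=(y\leftand x)\leftor\big(((y\circ x)^n\circ\fa)\lef y^n\rig z\big).\]
By~\eqref{eq:onesided} this term can be written in $\TND(X)$. Evaluate a
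closed instance at $s$. If $y$ replies $\fa$, then $y^n$ replies $\fa$ by
Lemma~\ref{lem:stable}, and $z$ is evaluated at $s\cdot y^{n+1}=s\cdot y$, as
required. If $y$ and $x$ both reply $\tr$, evaluation stops correctly. If $y$
replies $\tr$ and $x$ replies $\fa$, then $y^n$ replies $\tr$ by
Lemma~\ref{lem:stable}. So $t$ replies $\fa$, and its effect is
\[s\cdot y\cdot x\cdot y^{n+1}\cdot x\cdot(y\circ x)^{n-1}
=s\cdot(y\circ x)^{n+1}=s\cdot y\cdot x.\]
Hence $t=_Kx\lef y\rig z$.

Conversely, suppose $t\in\TND(X)$ and $t=_Kx\lef y\rig z$. By
Theorem~\ref{thm:post}, $K$ has a period $n$. Assume that $K$ is not strictly
periodic. Then there are $P$ and $s$ with $P/s\neq P/(s\cdot P^n)$, and we
may take $P/s=\tr$. The statement
\[Y=(P^{n-1}\circ\tr)\lef P\rig(P^{n-1}\circ\fa)\]
satisfies $s\cdot Y^k=s\cdot P^n\neq s$ for all $k\geq1$. Starting from $s$,
it replies $\tr$ at its first evaluation and $\fa$ at all later ones.

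The term $t$ is not congruent to a constant, so there is an occurrence of a
variable $v$ that is evaluated first in all instances of $t$. If $v\neq y$,
substitute $Y$ for $v$ and constants for the other variables, in such a way
that $x\lef y\rig z$ does not evaluate $v$. Then the conditional fixes $s$
and $t$ does not. So $v=y$.

Read $t$ as a classical Boolean formula in which this one occurrence is
renamed to a fresh variable $y'$, and all variables other than $x,y',y,z$ are
set to $\tr$. Call the resulting Boolean function $\varphi(x,y',y,z)$. As
$y'$ occurs once and only $\neg$ and $\vee$ are used, $\varphi$ is monotone
or antitone in $y'$. No occurrence in $t$ is evaluated twice. So substituting
$Y$ for $y$ and evaluating at $s$ gives $\varphi(x,\tr,\fa,z)=x$ for
$x,z\in\{\tr,\fa\}$, while substituting $\fa$ for $y$ gives
$\varphi(x,\fa,\fa,z)=z$. The choice $(x,z)=(\tr,\fa)$ shows that $\varphi$
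is not antitone in $y'$, and $(x,z)=(\fa,\tr)$ shows that it is not monotone.
This is a contradiction.
\end{proof}

\section{Expressiveness for $=_{\wm}$}
\label{sec:wm}
In this section we apply Theorem~\ref{thm:main} to weakly memorizing
valuations, and then turn to closed statements.

A \emph{memory} is either $\emptyset$ or a pair $(v,S)$ with
$v\in\{\tr,\fa\}$ and $S$ a non-empty finite set of atoms. The memory $(v,S)$
\emph{holds} the atoms in $S$, and its \emph{size} is $|S|$; the memory
$\emptyset$ has size zero. Evaluating an atom that is held is a \emph{silent}
step: the reply is $v$ and the memory does not change. Evaluating any other
atom $\alpha$ is a \emph{real} step. It may have either reply $w$, and it
changes the memory $m$ into
\[m\cdot\alpha w=\begin{cases}
(w,S\cup\{\alpha\})&\text{if $m=(w,S)$},\\
(w,\{\alpha\})&\text{otherwise}.
\end{cases}\]
The tree $P[m]$ records the real steps of a statement $P$ that is started
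with memory $m$. Formally, $P[m]=\baf(P)[m]$, where $\tr[m]=\tr$,
$\fa[m]=\fa$ and
\[(U\lef\alpha\rig V)[m]=\begin{cases}
U[m]&\text{if $m=(\tr,S)$, $\alpha\in S$},\\
V[m]&\text{if $m=(\fa,S)$, $\alpha\in S$},\\
U[m\cdot\alpha\tr]\lef\alpha\rig V[m\cdot\alpha\fa]&\text{otherwise}.
\end{cases}\]
The trees $P[\emptyset]$ are the \wm-basic forms of~\cite{BP08}. The next
lemma corresponds to Proposition~7.3 of that paper, which is not proved
there, so we include a proof.

\begin{lemma}
\label{lem:wm}
If $|A|\geq2$ and $P=_{\wm}Q$, then $P[\emptyset]$ and $Q[\emptyset]$ are the
same tree.
\end{lemma}

\begin{proof}
A \emph{history} is a finite sequence of real steps, with their replies,
starting from $\emptyset$. An \emph{oracle} $o$ assigns a truth value
$o(\pi,\alpha)$ to each history $\pi$ and atom $\alpha$. Take as valuations
$\trVal$, $\faVal$ and all pairs $(o,\pi)$. At $(o,\pi)$, an atom held by the
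memory of $\pi$ is evaluated silently. Any other atom $\alpha$ replies
$o(\pi,\alpha)$, and this step is appended to $\pi$. An atom that has replied
$v$ stays held as long as all replies are $v$, so this algebra is in \wm.
Starting with the empty history, the evaluation of $P$ traces a branch of
$P[\emptyset]$.

Suppose the two trees differ, and let $\pi$ be a shortest path to a position
where their labels differ. If both labels are leaves, an oracle that follows
$\pi$ separates $P$ and $Q$. Otherwise we may assume that $P[\emptyset]$ has
an atom $\alpha$ there. Let $\beta$ be the label of $Q[\emptyset]$ there if
that is an atom, and any atom other than $\alpha$ if it is not. Let $v$ be
the last reply in $\pi$, or $\tr$ if $\pi$ is empty. Choose an oracle that
follows $\pi$, at $\pi$ answers $\neg v$ to $\alpha$ and $v$ to all other
atoms, and on longer histories repeats the last reply. Then $P\circ\beta$
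replies $\neg v$ and $Q\circ\beta$ replies $v$, so $P\neq_{\wm}Q$.
\end{proof}

\begin{corollary}
\label{cor:open}
For $K\in\{\rp,\con,\wm\}$ we have $(x\lef y\rig z)\in_K\Bin(X)$ if and only
if $|A|=1$. For $K=\fr$ the conditional is not definable for any $A$.
\end{corollary}

\begin{proof}
Let $a\neq b$. The tree $((a\circ b)^k\circ\tr)[\emptyset]$ has height $2k$,
because all steps are real when $a$ always replies $\tr$ and $b$ always
replies $\fa$. By Lemma~\ref{lem:wm}, \wm\ is not periodic, and hence neither
are \con, \rp\ and \fr. If $A=\{a\}$, a repetition-proof valuation gives the
same reply forever, so no statement changes a state and $1$ is a period. A
free valuation that replies $\tr$ only at the second evaluation of $a$
separates $a\circ\tr\circ a$ from $a^{n+1}\circ\tr\circ a$ for all $n\geq1$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

Corollary~\ref{cor:open} answers the question of~\cite{BP08}. It does not
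imply that some \emph{statement} is inexpressible. Indeed, if
$A\subseteq\{a,b\}$, then every statement has the form $f(a,b)$ or $f(a)$ for
a connective $f$. One more atom is enough.

\begin{theorem}
\label{thm:closed}
If $|A|\geq3$, there is a statement $W$ over three atoms such that
$W\notin_{\wm}\Bin(A)$. Consequently, $W\notin_K\Bin(A)$ for every class
$K\supseteq\wm$.
\end{theorem}

\begin{proof}
The statement $W$ is constructed, and its inexpressibility is proved, in
Appendix~\ref{app:A}. The consequence holds because $=_K$ is contained in
$=_{\wm}$ whenever $K\supseteq\wm$.
\end{proof}

\section{Conclusions}
\label{sec:conc}
Whether the conditional reduces to binary connectives is decided by the law
$x^{n+1}\circ\tr=x\circ\tr$, and whether it reduces to negation and
sequential disjunction by the law $x^{n+1}=x$. For the six classes
of~\cite{BP08} the outcome is given in Table~\ref{tab:sum}. Its last row, and
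the inexpressibility of a statement modulo \fr, \rp\ and \con\ for
$|A|\geq3$, are due to~\cite{BP08}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
$K$&$(x\lef y\rig z)\in_K\Bin(X)$&$P\in_K\Bin(A)$ for all statements $P$\\
\hline
\fr&never&iff $|A|\leq2$\\
\rp, \con, \wm&iff $|A|=1$&iff $|A|\leq2$\\
\mem, \st&always&always\\
\hline
\end{tabular}
\caption{Expressiveness of unary and binary connectives}
\label{tab:sum}
\end{table}

Theorem~\ref{thm:main} concerns congruences that come from valuations, and we
make no claim about other models of \CP. For closed statements we have
settled the six classes above, but we have no criterion for an arbitrary
class. The statement $W$ is large, and we have not tried to minimize it.

\paragraph{Related work.}
\begin{enumerate}
\item The closest results are Theorems~12.2 and~12.3 of~\cite{BP08}. Our
appendix borrows two ideas from the proof of the latter: the use of a minimal
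counterexample, and an induction hypothesis that describes a term only after
one atom has been evaluated.

\item Section~11 of~\cite{BP08} considers positively memorizing valuations,
which preserve each reply $\tr$. It is observed there that in combination
with \con\ or \wm, each closed term can be written with $\tr$, $\fa$, $\neg$,
$\leftand$ and $\leftor$, and it is suggested that no uniform translation
exists. The first example of Section~\ref{sec:per} is positively and weakly
memorizing, so part~2 of Theorem~\ref{thm:main} confirms this. The negatively
memorizing case is dual.

\item Describing a statement by its reply and its effect on states is the
approach of Hoare--McCarthy algebras~\cite{BP10}. Evaluation trees are due to
Staudt~\cite{Sta12}, and tree transformations that characterize valuation
congruences are developed in~\cite{BP15}; our $P[m]$ is a transformation of
this kind. The equational theory of the short-circuit connectives is studied
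in~\cite{BPS13}.

\item Left-sequential exclusive or, and its expressiveness modulo free
valuation congruence, are studied by Cornets de Groot~\cite{Cor20}. Papuc and
Ponse~\cite{PP22} treat it in the memorizing setting, where it is definable
from negation and conjunction. The identity $x^{n+1}=x$ is familiar from
semigroup theory, where it says that each element lies in a subgroup and has
order dividing $n$ there.
\end{enumerate}

\appendix
\section{Proof of Theorem~\ref{thm:closed}}
\label{app:A}
Fix distinct atoms $a$, $b$ and $c$. Below, $\alpha,\beta,\gamma$ range over
these three atoms. We start with a bound that relates different memories.

\begin{lemma}
\label{lem:height}
For each statement $P$ and memory $m$, the height of $P[m]$ is at most that
of $(a\circ P)[\emptyset]$.
\end{lemma}

\begin{proof}
Consider a non-empty branch of $\baf(P)$ that can be followed from $m$, and
let its first step evaluate the atom $\delta$ with reply $w$. Put $v=w$ if
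$\delta=a$, and $v=\neg w$ otherwise. From $(v,\{a\})$ this step is possible
and leads to $(w,\{\delta\})$. From $m$ it leads to some $(w,S)$ with
$\delta\in S$. By induction along the branch, the two memories keep the same
truth value, and the atoms held by the former are also held by the latter. So
the branch can be followed from $(v,\{a\})$, and each later step that is real
from $m$ is also real from $(v,\{a\})$. The first step is accounted for by
the root of $(a\circ P)[\emptyset]$.
\end{proof}

\subsection*{The statement $W$}
We describe $W$ as a tree. The path to a node $p$ determines a memory $m(p)$,
starting from $\emptyset$ at the root. We write $W_p$ for the subtree at $p$.
An inner node will always be labelled by an atom that its memory does not
hold, so that $W[\emptyset]=W$.

A node or memory is \emph{live} if the memory has size at most two. There are
twelve live memories other than $\emptyset$. If $m(p)=(v,S)$, the child of
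$p$ for the reply $\neg v$ is its \emph{alternating} child, and the other is
its \emph{side} child. An alternating child always has a memory of size one.

The top of $W$ is as follows. A live node of depth less than $24$ is labelled
by the first of $a,b,c$ that its memory does not hold, so the root is
labelled $a$. A node that is not live is a leaf $\tr$. Let $q_1,\dots,q_M$ be
the live nodes of depth $24$.

At each $q_i$ starts a \emph{leg}, a path that always proceeds to the
alternating child. It has three parts.
\begin{enumerate}
\item At most three steps lead to a node with memory $(\fa,\{b\})$ or
$(\fa,\{c\})$. This is possible because one step gives a memory of size one,
one step suffices from a memory $(\tr,\{\alpha\})$, and two steps suffice
from $(\fa,\{a\})$.

\item Six blocks follow. An \emph{$(\alpha,\beta)$-block} consists of $16$
nodes labelled $\alpha,\beta,\dots,\alpha,\beta$, where the leg takes the
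reply $\tr$ at each $\alpha$ and $\fa$ at each $\beta$. The blocks are taken
in the order
\[(a,b),\ (c,b),\ (a,c),\ (b,c),\ (b,a),\ (c,a).\]
The first block ends at depth at most $43$, and the last at depth at most
$123$.

\item The leg continues with labels $b,a,b,a,\dots$ and ends in a leaf $\tr$
at depth $200(i+1)$.
\end{enumerate}
In an $(\alpha,\beta)$-block, the side children of the eight nodes labelled
$\beta$ have memory $(\tr,\{\alpha,\beta\})$. With $\gamma$ the third atom,
we give them the subtrees
\[\tr,\qquad\fa,\qquad\tr\lef\gamma\rig\tr,\qquad\fa\lef\gamma\rig\fa,\]
in this order, twice. All other side children of nodes on a leg are leaves
$\tr$. This completes the definition of $W$.

Four consecutive $\beta$-nodes of an $(\alpha,\beta)$-block form a
\emph{lock}. So the side children of a lock carry all four of the subtrees
above, and any eight consecutive nodes of a block contain a lock.

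Let $B_i$ be the branch from the root to the end of the $i$-th leg; we call
these the \emph{main branches}. Each live node of depth at most $24$ lies on
a main branch. If $p$ lies on a main branch at depth $k\leq123$, then $W_p$
has height $200(j+1)-k$, where $j$ is the greatest index with $p$ on $B_j$.
Calling two nodes \emph{incomparable} if no branch contains both, we find:
\begin{quote}
$(*)$ The subtrees at nodes of depth at most $123$ on main branches have
height at least $277$, and incomparable such nodes have subtrees of different
heights.
\end{quote}

\subsection*{Inexpressibility of $W$}
A \emph{variant} of $W$ is obtained by negating none, one or both of the two
subtrees of the root. Everything said above about locks and heights also
holds for variants. If $t=_{\wm}W$, then by Lemma~\ref{lem:wm},
\[(a\circ t)[\emptyset]=(a\circ W)[\emptyset]=W.\]
So it suffices to prove that there is no $t\in\Bin(A)$ for which
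$(a\circ t)[\emptyset]$ is a variant of $W$.

Assume there is one, and choose $t$ with the least number of applications of
connectives. From now on $W$ denotes the variant $(a\circ t)[\emptyset]$.
Clearly $t$ is not an atom or a constant. So $t=f(g,h)$ for a binary
connective $f$, where we take $h=\tr$ if the outer connective is unary. By
minimality, neither $(a\circ g)[\emptyset]$ nor $(a\circ h)[\emptyset]$ is a
variant. The tree $\baf(f)$ is not a leaf, and we may assume that its first
call is a call of $g$.

Each branch of $W$ determines a \emph{run} of $a\circ t$, whose real steps
are the inner nodes of that branch. After the initial $a$, the run is a
sequence of calls of $g$ and $h$. Consider a call of $k\in\{g,h\}$ that
starts when the real steps made so far have led to the node $r$. Let $L_\tr$
and $L_\fa$ be its \emph{continuations}, that is, the two subtrees of the
calling node of $\baf(f)$ with $g$ and $h$ substituted. Then
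\[W_r=(L_\tr\lef k\rig L_\fa)[m(r)].\]
So $k[m(r)]$, apart from the labels of its leaves, is an initial part of
$W_r$. We say that the call \emph{covers} the inner nodes of this part and
\emph{ends} at its leaves. If it ends at $p$ with reply $v$, then
\begin{equation}
\label{eq:end}
W_p=L_v[m(p)].
\end{equation}
We proceed in six steps.

\paragraph{Step 1.}
\emph{If a call covers a lock, then the basic forms of its continuations are
$\tr$ and $\fa$, in some order. Hence $k[m(r)]$ is $W_r$ or its negation, and
no atom is evaluated after this call.}

Let the lock lie in an $(\alpha,\beta)$-block, and put
$m=(\tr,\{\alpha,\beta\})$ and $m'=(\fa,\{\gamma\})$. The call ends at the
two side children that are leaves. By~\eqref{eq:end}, the trees $L_\tr[m]$
and $L_\fa[m]$ are $\tr$ and $\fa$ in some order. So the call does not end at
the other two side children, which also have memory $m$, and therefore it
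covers them. It then ends at their children for the reply $\fa$, which are
leaves $\tr$ and $\fa$ with memory $m'$. Hence $L_\tr[m']$ and $L_\fa[m']$
are leaves too. An atom at the root of $\baf(L_v)$ would thus be held by both
$m$ and $m'$, which is impossible. So both basic forms are constants, and
they differ.

\paragraph{Step 2.}
\emph{For each memory $m$, the tree $g[m]$ has height at most $44$.}

The first call of $g$ has the same continuations on both sides of the root of
$W$. If it covered a lock on either side, then by Step~1, $\baf(t)$ would be
$\baf(g)$ or its negation, and $(a\circ g)[\emptyset]$ would be a variant. So
on no leg does this call cover all of the first block. Hence
$(a\circ g)[\emptyset]$ has height at most $44$, and Lemma~\ref{lem:height}
applies.

\paragraph{Step 3.}
\emph{For each $i$, some call in the run along $B_i$ covers a lock on $B_i$.}

Suppose not. In an $(\alpha,\beta)$-block of $B_i$, consider a call that
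covers the eighth or the ninth node. It covers neither the first nor the last
node, since it would then cover eight consecutive nodes. So throughout this
call, in the run along $B_i$, the memory is $(\tr,\{\alpha\})$ or
$(\fa,\{\beta\})$. All its steps, the silent ones included, therefore
evaluate $\alpha$ with reply $\tr$ or $\beta$ with reply $\fa$. Call a
complete branch of $\baf(g)$ or $\baf(h)$ with only such steps an
\emph{$(\alpha,\beta)$-branch}. The eighth node is labelled $\beta$ and the
ninth $\alpha$. So for all $\alpha\neq\beta$ there is an
$(\alpha,\beta)$-branch on which $\alpha$ occurs, and one on which $\beta$
occurs.

It follows that among any two of $a,b,c$, at least one is the root of
$\baf(g)$ or $\baf(h)$. So these trees have distinct roots $\alpha$ and
$\beta$, respectively. Let $\gamma$ be the third atom. An
$(\alpha,\gamma)$-branch on which $\gamma$ occurs must lie in $\baf(g)$. So
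in $\baf(g)$, replying $\tr$ to the initial $\alpha$'s leads to a node
$\gamma$. Likewise, a $(\gamma,\beta)$-branch on which $\gamma$ occurs lies
in $\baf(h)$, so replying $\fa$ to the initial $\beta$'s of $\baf(h)$ leads
to a node $\gamma$. But then there is no $(\alpha,\beta)$-branch at all, a
contradiction.

\paragraph{Step 4.}
\emph{There is a set $R$ of pairwise incomparable live nodes, with depths
between $1$ and $22$, such that each main branch contains exactly one node of
$R$, and for each $r\in R$,}
\begin{equation}
\label{eq:R}
h[m(r)]\text{ is $W_r$ or its negation.}
\end{equation}
\emph{Distinct nodes of $R$ have distinct memories.}

Let $r_i$ be the node at which the call of Step~3 starts, and let
$R=\{r_1,\dots,r_M\}$. The depth of $r_i$ is between $1$ and $123$. By
Steps~1 and~2 and $(*)$, the call is a call of $h$, and~\eqref{eq:R} holds.
If $r_i$ lies on $B_j$, then the runs along $B_i$ and $B_j$ agree until this
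call starts. By Step~1 it is, in both runs, the last call that evaluates an
atom, so $r_j=r_i$. Thus each main branch contains exactly one node of $R$,
and the nodes of $R$ are pairwise incomparable. By~\eqref{eq:R} and $(*)$
they have distinct memories. Hence $|R|\leq12$.

Suppose $r\in R$ has depth at least $23$, and consider its ancestors at
depths $0,\dots,22$. A live child of a node with a memory of size two has a
memory of size one. So at least twelve of these ancestors have a memory of
size at most one: the root, and one from each pair of depths
$(1,2),\dots,(21,22)$. Each of them has a live child off the path to $r$. A
main branch through that child contains a node of $R$, which is not an
ancestor of $r$ and therefore lies at or below that child. This gives twelve
nodes of $R$ besides $r$, a contradiction.

\paragraph{Step 5.}
\emph{Two distinct nodes $r,r'\in R$ cannot have memories
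\begin{enumerate}
\item[(i)] $(v,\{\alpha\})$ and $(v,S)$ with $\alpha\in S$, or
\item[(ii)] $(v,\{\alpha\})$ and $(w,\{\beta\})$ with $\alpha\neq\beta$.
\end{enumerate}}

We follow one path in $\baf(h)$ from both memories simultaneously. We shall
keep both memories live and make at most two real steps from each.
By~\eqref{eq:R}, the two evaluations then stay at live nodes of $W$ of depth
at most $24$. These are inner nodes, so the path does not reach a leaf of
$\baf(h)$, and it meets no atoms other than $a$, $b$ and $c$.

In case (i), the memories are already equal unless $S=\{\alpha,\beta\}$ with
$\beta\neq\alpha$. In that event, reply $v$ to the initial $\alpha$'s, which
are silent from both memories. If the next atom is $\beta$, reply $v$; both
memories become $(v,\{\alpha,\beta\})$. If it is $\gamma$, reply $\neg v$;
both become $(\neg v,\{\gamma\})$.

In case (ii), consider the first atom. If it is $\alpha$, reply $v$. The
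first memory remains $(v,\{\alpha\})$, and the second becomes
$(v,\{\alpha\})$ or $(v,\{\alpha,\beta\})$. The atom $\beta$ is treated
symmetrically. If the first atom is $\gamma$, reply $\neg v$. The first
memory becomes $(\neg v,\{\gamma\})$, and the second becomes
$(\neg v,\{\gamma\})$ or $(\neg v,\{\beta,\gamma\})$. In each event we can
continue as in case (i).

So both evaluations reach the same subtree $U$ of $\baf(h)$ with the same
live memory $m$. They do so at nodes $p$ and $p'$ of depth at most $24$, at
or below $r$ and $r'$, respectively. By~\eqref{eq:R}, both $W_p$ and $W_{p'}$
equal $U[m]$ up to negation. Since $p$ and $p'$ are incomparable, this
contradicts $(*)$.

\paragraph{Step 6.}
\emph{The set $R$ consists of the two children of the root.}

Starting at either child of the root and always taking the alternating child
gives a main branch, on which all nodes below the root have a memory of size
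one. Let $r$ and $r'$ be the nodes of $R$ on these two branches. By Step~5
their memories are $(v,\{\alpha\})$ and $(\neg v,\{\alpha\})$ for some $v$
and $\alpha$, and no other node of $R$ has a memory of size one.

Suppose $r$ is not a child of the root. Then $r$ is the alternating child of
a node with label $\alpha$ and memory $(\neg v,\{\beta\})$, where
$\beta\neq\alpha$. Its sibling $p$ is live, with memory
$(\neg v,\{\alpha,\beta\})$. Consider the main branch that passes through $p$
and then always takes the alternating child. Its node in $R$ is not above
$p$, because all such nodes are ancestors of $r$. It is not below $p$,
because those nodes differ from $r$ and $r'$ and have memories of size one.
So $p\in R$, and the pair $r',p$ contradicts Step~5(i). Hence $r$ is a child
of the root, and by symmetry so is $r'$.

\medskip
By Step~6 and~\eqref{eq:R}, the trees $h[(\tr,\{a\})]$ and $h[(\fa,\{a\})]$
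are, up to negation, the left and the right subtree of $W$. So
$(a\circ h)[\emptyset]$ is a variant, contrary to the minimality of $t$. This
proves Theorem~\ref{thm:closed}.\qed

\begin{thebibliography}{9}

\bibitem{BP08}
J.A. Bergstra and A. Ponse.
Proposition algebra with projective limits.
arXiv:0807.3648, 2008.
(Section and theorem numbers refer to the text with this title.)

\bibitem{BP10}
J.A. Bergstra and A. Ponse.
On Hoare-McCarthy algebras.
arXiv:1012.5059, 2010.

\bibitem{BP11}
J.A. Bergstra and A. Ponse.
Proposition algebra.
\emph{ACM Transactions on Computational Logic}, 12(3), Article 21, 2011.

\bibitem{BP15}
J.A. Bergstra and A. Ponse.
Evaluation trees for proposition algebra.
arXiv:1504.08321, 2015.

\bibitem{BPS13}
J.A. Bergstra, A. Ponse, and D.J.C. Staudt.
Short-circuit logic.
arXiv:1010.3674v4, 2013.

\bibitem{Cor20}
S.H. Cornets de Groot.
\emph{Logical systems with left-sequential versions of NAND and XOR}.
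MSc thesis, University of Amsterdam, report MoL-2020-02, 2020.

\bibitem{Hoa85}
C.A.R. Hoare.
A couple of novelties in the propositional calculus.
\emph{Zeitschrift f\"ur Mathematische Logik und Grundlagen der Mathematik},
31:173--178, 1985.

\bibitem{PP22}
D. Papuc and A. Ponse.
Non-commutative propositional logic with short-circuited biconditional and
NAND.
arXiv:2203.09321, 2022.

\bibitem{Sta12}
D.J.C. Staudt.
\emph{Completeness for two left-sequential logics}.
MSc thesis, University of Amsterdam, 2012.

\end{thebibliography}
\end{document}
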